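# Boundary detection without smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaron and Cholaquidis gave a consistent test for whether the manifold supporting a distribution has a boundary. Their test, and the later procedure of Aamari, Aaron and Levrard, require a $C^2$ manifold with $C^2$ boundary. We give a single explicit test that is consistent for every compact *topological* manifold, assuming only an unknown polynomial lower bound on the mass of small balls. Both errors can be made to decay at any subexponential rate, and no test achieves an exponential rate. The result extends to additive Gaussian noise of unknown covariance. Under a reach bound the test has optimal sample complexity. If the dimension $d$ is unknown, testing is possible for mass exponents below $d+1$ and impossible at $d+1$.

## 1. Known results and what is new

We observe an i.i.d. sample from a law $P$ whose support $M$ is a compact $d$-manifold. We test
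$$H_0:\ \partial M=\emptyset\qquad\text{against}\qquad H_1:\ \partial M\neq\emptyset .$$

**Known results.** Aaron and Cholaquidis [AC] assume that $M$ is connected, that $M$ and $\partial M$ are $C^2$, and that the density is positive and Lipschitz. The dimension is known and there is no noise. They obtain level $\alpha+o(1)$, asymptotic power one, and a consistent decision rule. They also show that a corner or a jump of the density makes their test fail.

The strongest later result I know is that of Aamari, Aaron and Levrard [AAL]. They allow any density bounded above and below, and they estimate $\partial M$ at the nearly minimax rate $(\log n/n)^{2/(d+1)}$. They still assume that $M$ and $\partial M$ are $C^2$, and their procedure is tuned using bounds on the density and on the two reaches. Other methods for labelling boundary points and estimating normals appear in [CPS, KHH, HGAB].

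Local homology can be recovered from samples of some nonsmooth sets [BCE, M]. In the general result of Mileyko [M], however, the admissible scales depend on the unknown set, so it does not provide a test.

**New results.**

1. We remove all smoothness assumptions. Corners, cusps, fractal manifolds and wild embeddings are allowed, and $P$ need not have a density. The boundary can also be located consistently in this generality.
2. We obtain every subexponential error rate, even under Gaussian noise of fixed unknown covariance. Exponential rates are impossible.
3. Under a reach bound we determine the sample complexity up to a factor depending only on $d$. No upper bound on the density is needed.
4. We find the exact mass exponent at which knowledge of the dimension becomes necessary.

We also prove that the Betti numbers of $M$ cannot be consistently estimated in our model. The test therefore cannot work by first recovering the homology of $M$. Instead it compares two lifetimes computed from the same data: *it rejects when a local homology class outlives all the global ones*. This comparison removes the unknown scale.

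We do not improve the localization rate of [AAL] on their smooth class.

## 2. The test and the theorems

Throughout, $d\ge1$ and $M$ is a nonempty compact topological $d$-manifold in a metric space, whose distance is written $|x-y|$. The manifold may be disconnected or nonorientable.

Balls $B(x,r)$ are closed, $A^r$ is the closed $r$-neighbourhood of $A$, and $d_H$ is the Hausdorff distance. Distances from a nonempty set to the empty set are infinite, and $d_H(\emptyset,\emptyset)=0$.

The *depth* $\delta(M)>0$ is the maximum of $\operatorname{dist}(p,\partial M)$ over points $p$ in components of $M$ that have boundary. We put $\delta(M)=\infty$ if $\partial M=\emptyset$.

### The test

All chains have coefficients in $\mathbb Z/2$. Fix a finite set $X$ and a resolution $h>0$.

An *$r$-chain* of degree $k$ is a formal sum of tuples $(x_0,\dots,x_k)\in X^{k+1}$ of diameter at most $r$, with the usual boundary operator $\partial$. These are the ordered chains of the Vietoris–Rips complex. The support of a chain is the set of points occurring in it.

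A chain $z$ is *$r$-null at* $C\subset X$ if
$$z=\partial w+w'\quad\text{for some $r$-chains $w,w'$ with }\operatorname{supp}w'\cap C=\emptyset .$$
The chains that are $r$-null at $C$ form a vector space. This space grows when $r$ increases or $C$ shrinks.

For $r\ge h$, call a nonempty set $C$ *$r$-essential* if there is an $h$-chain $z$ of degree $d$ such that
$$\operatorname{dist}(\operatorname{supp}\partial z,C)>r\quad\text{and}\quad z\text{ is not $r$-null at }C .$$
An $r$-essential set is $r'$-essential for $h\le r'\le r$. The *lifetime* of $C$ is
$$L(C)=\sup\{r\ge h:\ C\text{ is $r$-essential}\},\qquad \sup\emptyset=0 .$$

For $x\in X$ and $0\le t\le\infty$, the *patch* $C(x,t)$ is the set of points reachable from $x$ by steps of length at most $h$ inside $X\cap B(x,t)$. The test is
$$\mathsf T_d(X,h)=\mathbf 1\big\{L(C(x,t))>L(C(x,\infty))\ \text{ for some }x\in X,\ t\ge0\big\}.$$

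There are at most $|X|^2$ patches. Whether a patch is $r$-essential changes only when $r$ crosses a pairwise distance, and it is decided by Gaussian elimination. So $\mathsf T_d$ is measurable and is computed from the distance matrix in $|X|^{O(d)}$ operations.

### Results

**Theorem 1 (deterministic guarantee).** Consider finite sets $X$ with $d_H(X,M)\le h/3$.

(a) For every $M$ there is $h_0(M)>0$ such that
$$\mathsf T_d(X,h)=\mathbf 1\{\partial M\ne\emptyset\}\qquad\text{whenever }h<h_0(M).$$
If $M\subset\mathbb R^D$ has reach and depth at least $\tau$, one can take $h_0=\tau/1250$.

(b) There is an explicit set $\widehat B_d(X,h)\subset X$ such that, for every $M$, $d_H(\widehat B_d(X,h),\partial M)\to0$ as $h\to0$, uniformly in $X$.

For a law $P$ put
$$q_P(s)=\inf_{y\in\operatorname{supp}P}P(B(y,s)).$$
Let $\mathcal P_d(\beta)$ be the set of laws whose support is a compact topological $d$-manifold and which satisfy $q_P(s)\ge cs^\beta$ on $(0,1]$ for some $c>0$. Put $\mathcal P_d=\bigcup_{\beta>0}\mathcal P_d(\beta)$. The models of [AC] and [AAL] are contained in $\mathcal P_d(d)$.

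**Theorem 2 (main theorem).** Let $a_n>0$ tend to $0$, as slowly as desired.

(a) There is a sequence $h_n$, depending only on $(a_n)$, such that for every $P\in\mathcal P_d$ and all $n\ge n_0(P)$,
$$\mathbb P\Big(\mathsf T_d(\{X_1,\dots,X_n\},h_n)\ne\mathbf 1\{\partial M\neq\emptyset\}\Big)\le e^{-na_n}.$$
Almost surely the test errs only finitely often, and $\widehat B_d$ converges to $\partial M$ in Hausdorff distance.

(b) With $d$ replaced by an explicit estimator, the same conclusions hold on $\bigcup_{d\ge1}\bigcup_{\beta<d+1}\mathcal P_d(\beta)$.

(c) Suppose we observe only $X_i+Z_i\in\mathbb R^D$, where the $Z_i$ are i.i.d. and independent of the $X_i$. Assume that their law is either arbitrary and known, or centred Gaussian with unknown covariance. Then (a) and (b) remain true, with the sample replaced by a finite set built from the observations, and with another sequence $h_n$. The index $n_0$ may depend on the noise law.

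Next, let $\mathcal S(\tau,q)$ be the set of laws on $\mathbb R^D$ whose support is a compact $d$-manifold of reach and depth at least $\tau$, and which satisfy $q_P(\tau/18000)\ge q$.

**Theorem 3 (optimal sample complexity).** Let $0<\alpha\le1/4$. The test $\mathsf T_d(\cdot,\tau/2000)$ has error at most $\alpha$ throughout $\mathcal S(\tau,q)$ as soon as
$$n\ge q^{-1}\log\frac1{q\alpha}.$$
Conversely, there is $c_d>0$ such that, if $D>d$ and $q\le c_d$, every test with this property needs $n\ge c_d\,q^{-1}\log\frac1{q\alpha}$.

A procedure is *consistent* on a class if, for each law in the class, its probability of a correct answer tends to one.

**Theorem 4 (sharpness).** In (a)–(c), consider any sequence of tests on $\mathbb R^D$, with $D>d$.

(a) *Exponential rates are impossible.* If the tests are consistent on $\mathcal P_d(d)$, their rejection probability under the uniform law on $S^d$ is at least $e^{-o(n)}$.

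(b) *A mass condition is necessary.* If they are consistent on $\mathcal P_d(d)$, then $\limsup_n\mathbb P(\text{reject})=1$ for some law with support $S^d$.

(c) *The exponent in Theorem 2(b) is sharp.* Suppose they are consistent for smooth positive densities on smooth compact $(d+1)$-manifolds with nonempty boundary. Then $\limsup_n\mathbb P(\text{reject})=1$ for some $P\in\mathcal P_d(d+1)$ with $\partial M=\emptyset$.

(d) *Boundary components cannot be counted.* No estimator of the number of components of $\partial M$, or of the first Betti number of $M$, is consistent on the laws in $\mathcal P_2(2)$ that are uniform on a planar domain.

## 3. Proof of Theorem 1

We compare Rips chains with singular chains, a classical device (see Hausmann [Hau]). The comparison involves a modulus depending on $M$, which the test itself never uses.

### 3.1 Topological preliminaries

The manifold $M$ has a mod 2 fundamental chain $\mu$ [Hat, §3.3]. This is a singular $d$-chain, with $\partial\mu$ supported in $\partial M$, whose class in $H_d(M,M\setminus\{p\})=\mathbb Z/2$ is nonzero at every interior point $p$. We call the class of a relative cycle in this group its *local degree* at $p$.

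**Lemma 5.** Let $K\subset M$ be nonempty, compact and connected. If $K\cap\partial M=\emptyset$, then $H_d(M,M\setminus K)=\{0,[\mu]\}$. Otherwise $H_d(M,M\setminus K)=0$.

*Proof.* In a manifold $N$ without boundary, a class in $H_d(N,N\setminus K)$ is determined by its local degrees at the points of the compact set $K$ [Hat, Lemma 3.27]. These degrees are locally constant. So for connected $K$ the class is determined by its degree at one point. The first assertion follows by excising $\partial M$.

For the second, let $N$ be the double of $M$, and let $\widetilde K$ be the union of the two copies of $K$. It is connected because $K$ meets $\partial M$. Folding retracts $(N,N\setminus\widetilde K)$ onto $(M,M\setminus K)$, so $H_d(M,M\setminus K)$ injects into $H_d(N,N\setminus\widetilde K)$. A class in the image has degree zero at $y\in K\cap\partial M$, because $H_d(M,M\setminus\{y\})=0$. Hence it is zero. ∎

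Every compact manifold, with or without boundary, is a Euclidean neighbourhood retract [Hat, Corollary A.9]. Fix an embedding $\iota$ of $M$ in a Euclidean space, an open set $O\supset\iota(M)$, and a continuous map $\rho:O\to M$ with $\rho\iota=\mathrm{id}$.

For $A\subset M$ write $\langle A\rangle=\rho(\operatorname{conv}\iota(A))$. When defined, this set is path connected and contains $A$. It is compact if $A$ is. Put
$$\omega(r)=\max\Big\{r,\ \sup_{\operatorname{diam}A\le r}\operatorname{diam}\langle A\rangle\Big\},\qquad \Omega(r)=\omega(2r)+r,$$
with $\omega(r)=\infty$ if one of these convex hulls leaves $O$.

The function $\Omega$ is nondecreasing and $\Omega(r)\ge3r$. By uniform continuity, $\Omega(r)\to0$ as $r\to0$. We write $\Omega^k$ for its $k$-th iterate, and set
$$\theta=2\Omega(h).$$
From now on assume $\theta<\infty$ and $d_H(X,M)\le h/3$.

### 3.2 Moving chains between $X$ and $M$

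Choose maps $f:X\to M$ and $g:M\to X$ that move points by at most $h/3$. Cutting a path into steps of length at most $h/3$ gives the following fact.

**(P)** If a path in $M$ starts at $p$ and stays in $B(p,s)$, then $g$ maps it into $C(g(p),s+2h/3)$.

The *mesh* of a singular chain is the largest diameter of its simplices. Define two maps, both commuting with $\partial$.

- $\Psi$ sends a singular simplex to the tuple of the $g$-images of its vertices. It sends a chain of mesh at most $s$ to an $(s+2h/3)$-chain.
- $\Phi$ sends $(x_0,\dots,x_k)$ to $\rho$ composed with the affine simplex with vertices $\iota f(x_i)$. If $r\ge h$ and $\Omega(r)<\infty$, it is defined on every $r$-chain $z$, and
$$\operatorname{mesh}\Phi z\le\omega(2r),\qquad \operatorname{supp}\Phi z\subset(\operatorname{supp}z)^{\Omega(r)}. \tag{1}$$

Both composites are homotopic to the identity by small homotopies. First, put
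$$\Pi(x_0,\dots,x_k)=\sum_i(x_0,\dots,x_i,gf(x_i),\dots,gf(x_k)).$$
For every $h$-chain $z$, the chain $\Pi z$ is a $3h$-chain, and
$$z+\Psi\Phi z=\partial\Pi z+\Pi\partial z,\qquad \operatorname{supp}\Pi z\subset(\operatorname{supp}z)^h. \tag{2}$$

Second, let $\sigma$ be a singular simplex of diameter at most $h/3$. Its image and the $fg$-images of its vertices form a set $A$ of diameter at most $5h/3$. Applying $\rho$ to the straight-line homotopy gives a homotopy from $\sigma$ to $\Phi\Psi\sigma$ inside $\langle A\rangle$. These homotopies are compatible with faces. Their prism operator $G$ therefore satisfies, for chains $c$ of mesh at most $h/3$,
$$c+\Phi\Psi c=\partial Gc+G\partial c,\qquad \operatorname{supp}Gc\subset(\operatorname{supp}c)^{\Omega(h)}. \tag{3}$$

Subdivide $\mu$ until its mesh is at most $h/3$, and put $m=\Psi\mu$. Then $m$ is an $h$-chain, and
$$\operatorname{supp}\partial m\subset(\partial M)^{h/3}. \tag{4}$$

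### 3.3 Lifetimes

Call a nonempty set $C\subset X$ *$h$-connected* if any two of its points are joined within $C$ by steps of length at most $h$. Patches are $h$-connected. The next lemma says that above scale $\theta$, only the class of $m$ can make such a set essential.

**Lemma 6.** Let $C$ be $h$-connected and $r\ge\theta$. Let $z$ be an $h$-chain of degree $d$ with $\operatorname{dist}(\operatorname{supp}\partial z,C)>r$. Then $z$ or $z+m$ is $r$-null at $C$. If $\operatorname{dist}(C,\partial M)\le h$, then $z$ is $r$-null at $C$.

*Proof.* Let $K$ be the union of the sets $\langle M\cap B(x,h)\rangle$ for $x\in C$, and of the paths $\Phi(x,x')$ for $x,x'\in C$ with $|x-x'|\le h$. Then $K$ is compact and connected, and
$$M\cap C^h\subset K\subset C^{\Omega(h)} .$$
Since $r\ge2\Omega(h)$, (1) shows that $\partial\Phi z=\Phi\partial z$ avoids $K$. By Lemma 5 there is $\kappa\in\{0,1\}$, with $\kappa=0$ if $\operatorname{dist}(C,\partial M)\le h$, such that
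$$u:=\Phi z+\kappa\mu=\partial u_1+u_2,\qquad \operatorname{supp}u_2\cap K=\emptyset .$$

The chain $u$ has mesh at most $\omega(2h)$, and we may assume the same of $u_1$ and $u_2$. To see this, let $\mathrm{Sd}^j$ be iterated barycentric subdivision. Let $R_j$ be its standard chain homotopy to the identity, which keeps each simplex inside its own image. Then
$$u=\partial(\mathrm{Sd}^ju_1+R_ju)+(\mathrm{Sd}^ju_2+R_j\partial u).$$
For large $j$ both brackets have the required mesh. The second avoids $K$ because $\partial u=\partial u_2$ does.

Now $\Psi u_1$ and $\Psi u_2$ are $\Omega(h)$-chains, and $\Psi u_2$ avoids $C$ because $g^{-1}(C)\subset K$. By (2),
$$z+\kappa m=\partial(\Pi z+\Psi u_1)+(\Pi\partial z+\Psi u_2).$$
Both brackets are $r$-chains, and the second avoids $C$. ∎

**Lemma 7.** Let $r\ge h$ with $\Omega^2(r)<\infty$. Let $p\in M$ satisfy $\operatorname{dist}(p,\partial M)>\Omega(h)$. If $C\supset C(g(p),\Omega^2(r))$, then $m$ is not $r$-null at $C$.

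*Proof.* Put $s=\Omega(r)$. We first show that $X\cap B(p,s)\subset C$. Take $x\in X\cap B(p,s)$. Then $|f(x)-p|\le2s$, so $p$ and $f(x)$ are joined by a path of diameter at most $\omega(2s)$. By (P), $gf(x)\in C(g(p),\Omega(s))$. The point $x$ is within $h$ of $gf(x)$ and within $\Omega(s)$ of $g(p)$, so it lies in the same patch.

Suppose now that $m=\partial w+w'$, where $w,w'$ are $r$-chains and $w'$ avoids $C$. By (3),
$$\mu=\partial(\Phi w+G\mu)+(\Phi w'+G\partial\mu).$$
Every point of $\operatorname{supp}w'$ is farther than $\Omega(r)$ from $p$, so $\Phi w'$ avoids $p$ by (1). The chain $G\partial\mu$ avoids $p$ by (3). So $\mu$ has local degree zero at the interior point $p$, a contradiction. ∎

**Proposition 8.** Let $C$ be $h$-connected.

(i) If $\operatorname{dist}(C,\partial M)\le h$, then $L(C)\le\theta$.

Suppose instead that $r\ge\theta$ and $\operatorname{dist}(C,\partial M)>r+h$. Then $C$ is $r$-essential in each of the following cases:

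(ii) $C$ contains an $h$-connected $r$-essential set $C'$;

(iii) $\Omega^2(r)<\infty$ and $C\supset C(g(p),\Omega^2(r))$ for some $p\in M$.

*Proof.* Part (i) follows from the last assertion of Lemma 6.

In the other two cases, (4) gives $\operatorname{dist}(\operatorname{supp}\partial m,C)>r$. So it suffices to show that $m$ is not $r$-null at $C$.

In (ii), let $z$ witness that $C'$ is $r$-essential. By Lemma 6, $z+m$ is $r$-null at $C'$. Since $z$ is not, $m$ is not $r$-null at $C'$, and hence not at $C$.

In (iii), we have $\operatorname{dist}(p,\partial M)>r>\Omega(h)$, so Lemma 7 applies. ∎

### 3.4 Proof of Theorem 1(a)

We show that the test is correct whenever
$$2\Omega^4(h)<\delta(M). \tag{5}$$
This holds for all small $h$. Put $r=\Omega^2(h)$ and $t=\Omega^2(r)$. Then $r>\theta$ and $9r\le t<\delta(M)/2$.

*Suppose $\partial M=\emptyset$.* Let $x\in X$ and $Y=C(x,\infty)$. Then $Y\supset C(gf(x),t)$, so $L(Y)\ge r>\theta$ by (iii). If a patch $C(x,s)$ had a larger lifetime, it would be $r'$-essential for some $r'>L(Y)$. By (ii), $Y$ would then be $r'$-essential too, which is impossible. So $\mathsf T_d=0$.

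*Suppose $\partial M\ne\emptyset$.* Take $p$ attaining the depth, and put $x=g(p)$. Then
$$\operatorname{dist}(C(x,t),\partial M)>t-h/3\ge r+h,$$
so $L(C(x,t))\ge r$ by (iii). A path in $M$ joins $p$ to some $y\in\partial M$. By (P), $g(y)\in C(x,\infty)$, so $L(C(x,\infty))\le\theta<r$ by (i). Hence $\mathsf T_d=1$.

Finally, let $M\subset\mathbb R^D$ have reach and depth at least $\tau$. Take $\iota$ to be the inclusion and $\rho$ the nearest-point projection, which is 2-Lipschitz on $M^{\tau/2}$ [F, Theorem 4.8(8)]. Then $\omega(s)\le2s$ for $s\le\tau/2$, and so $\Omega(s)\le5s$ for $s\le\tau/4$. For $h<\tau/1250$ this gives $2\Omega^4(h)\le1250h<\tau$, which implies (5). ∎

### 3.5 Proof of Theorem 1(b)

For $t>0$ define
$$B_t=\big\{x\in X:\ L(C(x,t))<\min\{t,L(C')\}\text{ for some patch }C'\subset C(x,t)\big\}.$$
We claim that for each fixed $t$ and all $h$ below a threshold depending only on $M$ and $t$,
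$$d_H(B_t,\partial M)\le3t. \tag{6}$$

Assume $\Omega^2(\theta)+h\le t$. Let $\operatorname{dist}(x,\partial M)>3t$, and put $C=C(x,t)$. Then $\operatorname{dist}(C,\partial M)>r+h$ for all $r\le t$. Since $C\supset C(gf(x),\Omega^2(\theta))$, (iii) gives $L(C)\ge\theta$. If $x$ belonged to $B_t$, any $r$ with $L(C)<r<\min\{t,L(C')\}$ would contradict (ii). Therefore $B_t\subset(\partial M)^{3t}$. This proves (6) when $\partial M=\emptyset$.

Otherwise fix a finite $t$-dense subset of $\partial M$. For each point $y$ of it, fix a path in $M\cap B(y,t/3)$ from $y$ to an interior point $p$. Fix also $s\in(0,t/3]$ with $\operatorname{dist}(p,\partial M)>3s$. Take $h$ so small that $\Omega^2(2\theta)\le s$ for each of these finitely many choices.

By (P), the patch $C'=C(g(p),s)$ lies in $C(g(y),t)$. By (iii), $L(C')\ge2\theta$. By (i), $L(C(g(y),t))\le\theta<t$. So $g(y)\in B_t$, and (6) follows.

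It remains to choose $t$ from the data, which we do by a rule of Lepski type. Let $J$ be the largest integer $j\in[0,1/h]$ such that
$$d_H(B_{2^{-i}},B_{2^{-j}})\le6\cdot2^{-i}\quad\text{for all }0\le i\le j .$$
Put $\widehat B_d=B_{2^{-J}}$. Fix $k$. For small $h$, (6) holds for $t=1,\frac12,\dots,2^{-k}$. Then $J\ge k$, and $d_H(\widehat B_d,\partial M)\le9\cdot2^{-k}$. ∎

## 4. Proof of Theorem 2

We may increase $a_n$ so that $a_n\ge n^{-1/2}$. Then $\sum e^{-na_n}<\infty$. By Theorem 1 and the Borel–Cantelli lemma, when $d$ is known it suffices to find a deterministic sequence $h_n\to0$ and finite sets $\widehat X_n$ such that
$$\mathbb P\big(d_H(\widehat X_n,M)>h_n/3\big)\le e^{-na_n}\quad\text{for all large }n. \tag{7}$$

**(a)** We use the standard covering argument. Put $q=q_P(h/9)$, and choose a maximal subset of $M$ with mutual distances greater than $2h/9$. The balls of radius $h/9$ about its points are disjoint, so there are at most $1/q$ of them. If each contains a sample point, the sample is $h/3$-dense in $M$. Hence
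$$\mathbb P\big(d_H(\{X_1,\dots,X_n\},M)>h/3\big)\le q^{-1}e^{-nq}. \tag{8}$$

Take $h_n=1/\log(e+1/a_n)$. For $P\in\mathcal P_d$ and large $n$, we have $q_P(h_n/9)\ge c(h_n/9)^\beta\ge2a_n$. The bound (8) is then at most $\sqrt n\,e^{-2na_n}\le e^{-na_n}$. This proves (7).

**(b)** Suppose $d_H(X,M)\le h/3$ with $h<1$. Let $N$ be the size of a greedily chosen maximal subset of $X$ with mutual distances greater than $h$.

The balls of radius $h/6$ about the $f$-images of these points are disjoint. So $N\le1/q_P(h/6)\le c_1h^{-\beta}$.

The balls of radius $4h/3$ about the points themselves cover $M$. By Szpilrajn's theorem, a compact metric space of topological dimension $d$ has positive $d$-dimensional Hausdorff measure [HW, Chapter VII]. So $N\ge c_2h^{-d}$ for small $h$.

When $\beta<d+1$, it follows that
$$\widehat d=\max\Big\{1,\Big\lfloor\frac{\log N}{\log(1/h)}+\frac1{\sqrt{\log(1/h)}}\Big\rfloor\Big\}$$
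equals $d$ for all small $h$. Thus (7) also suffices when $d$ is replaced by $\widehat d$.

**(c)** We obtain (7) by compactness and diagonalization, in the spirit of Dembo and Peres [DP]. This step is an existence argument. For quantitative support deconvolution under further assumptions, see [GPVW, CGL].

*Identifiability.* Suppose $P*\nu=P'*\nu'$, where $P,P'$ have compact support and $\nu,\nu'$ are admissible noise laws. In the Gaussian case the covariance $\Sigma$ is determined by
$$\lim_{t\to\infty}t^{-2}\log\mathbb E\,e^{t\,u\cdot(X+Z)}=u^\top\Sigma u/2 .$$
So $\nu=\nu'$ in both cases. The characteristic function of $\nu$ is nonzero near $0$, so those of $P$ and $P'$ agree near $0$. They are entire, so $P=P'$.

*Compact classes.* Let $\Theta_j$ be the set of pairs $(P,\nu)$ such that:

- $P$ is any law supported in $B(0,j)$ with $q_P(s)\ge s^j/j$ on $(0,1]$;
- $\nu$ is admissible, with $\operatorname{tr}\Sigma\le j$ in the Gaussian case.

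The true pair lies in $\Theta_j$ for all large $j$. Every sequence in $\Theta_j$ has a weakly convergent subsequence, whose limit consists of a compactly supported law and an admissible noise law.

Let $\Delta(Q,Q')$ be the distance between the characteristic functions of $Q$ and $Q'$ in $L^2$ of the standard Gaussian measure. It is a metric, and weak convergence implies $\Delta$-convergence. We claim that there is $\gamma_j>0$ such that, within $\Theta_j$,
$$\Delta(P*\nu,P'*\nu')\le3\gamma_j\ \Longrightarrow\ d_H(\operatorname{supp}P,\operatorname{supp}P')\le1/j. \tag{9}$$

If not, take counterexamples with $\Delta\to0$. Passing to a subsequence and using identifiability, we may assume that $P_i$ and $P_i'$ have the same weak limit $P$. Exchanging their roles if necessary, we may also assume that there are $y_i\in\operatorname{supp}P_i$ with $y_i\to y$ and $\operatorname{dist}(y_i,\operatorname{supp}P'_i)>1/j$.

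The portmanteau theorem applied to $P_i$ gives $P(B(y,1/(2j)))\ge(3j)^{-j}/j$. Applied to $P_i'$, it shows that the open ball of radius $2/(3j)$ about $y$ is $P$-null. This contradiction proves (9).

*The estimator.* The laws $P*\nu$ with $(P,\nu)\in\Theta_j$ form a totally bounded set for $\Delta$. Fix a finite $\gamma_j$-net of this set. For each element $P'*\nu'$ of the net, fix a finite $1/j$-dense subset of $\operatorname{supp}P'$. Let $Q_n$ be the empirical law of the observations, and let $\widehat X_n$ be the finite set attached to the net element closest to $Q_n$.

Suppose the true pair lies in $\Theta_j$ and $\Delta(Q_n,P*\nu)\le\gamma_j$. Then the chosen element is within $3\gamma_j$ of $P*\nu$, so $d_H(\widehat X_n,M)\le2/j$ by (9).

We have $\mathbb E\Delta(Q_n,P*\nu)\le n^{-1/2}$, and changing one observation changes this distance by at most $2/n$. If $\gamma_j^2\ge4/n$, the bounded differences inequality gives
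$$\mathbb P\big(\Delta(Q_n,P*\nu)>\gamma_j\big)\le e^{-n\gamma_j^2/8}.$$
Let $j=j_n\to\infty$ so slowly that $\gamma_{j_n}^2\ge\max\{8a_n,4/n\}$ for large $n$. Then (7) holds with $h_n=6/j_n$. ∎

## 5. Proof of Theorem 3

The upper bound follows from Theorem 1(a) and (8).

The lower bound is a coupon-collector argument, like the one used for homology inference in [BRSW]. Constants below depend only on $d$.

Let $P_0$ be uniform on a $d$-sphere of radius $R\ge100\tau$. An open cap of geodesic radius $2\tau$ has mass $u\asymp(\tau/R)^d$, and the sphere contains $N\ge c/u$ disjoint such caps. Let $P_j$ be uniform on the complement of the $j$-th cap.

This complement has depth at least $\tau$. Its reach is the radius $R\sin(2\tau/R)\ge\tau$ of the rim. Also $q_{P_j}(\tau/18000)\ge c'u$ for $0\le j\le N$. For small $q$ we can choose $R$ so that $c'u=q$. Then all these laws lie in $\mathcal S(\tau,q)$.

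Suppose a test has error at most $\alpha$ under each of them. The likelihood ratio of $N^{-1}\sum_{j\ge1}P_j^{\otimes n}$ with respect to $P_0^{\otimes n}$ is
$$V=\frac1{N(1-u)^n}\sum_{j=1}^N\mathbf 1\{\text{cap $j$ is empty}\}.$$
Since $1-2u\le(1-u)^2$, the indicators are negatively correlated under $P_0^{\otimes n}$. So $\operatorname{Var}V\le(1-u)^{-n}/N$. The existence of the test forces $\frac12\mathbb E|V-1|\ge1-2\alpha\ge\frac12$. Therefore $(1-u)^{-n}\ge N$.

Moreover $P_0\ge(1-u)P_1$, so $\alpha\ge(1-u)^n(1-\alpha)$. Multiplying the two bounds and using $u\le1/2$, we get
$$e^{4nu}\ge(1-u)^{-2n}\ge\frac{3N}{4\alpha}.$$
Since $u\asymp q$ and $N\ge c/u$, the result follows for small $q$. ∎

## 6. Proof of Theorem 4

### Part (a)

Let $P$ be uniform on $S^d$, and let $Q$ be uniform on the complement of an open cap of mass $u$. Since $P\ge(1-u)Q$, for large $n$ we have
$$P^{\otimes n}(\text{reject})\ge(1-u)^nQ^{\otimes n}(\text{reject})\ge\tfrac12(1-u)^n .$$
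The number $u>0$ is arbitrary. ∎

### Part (b)

Let $Q_k$ be uniform on $S^d$ minus the open cap of radius $1/k$ about a fixed pole. Start with $P_1=Q_1$. Given $P_k$, choose $n_k>n_{k-1}$ with $P_k^{\otimes n_k}(\text{reject})\ge1-2^{-k}$, and put
$$P_{k+1}=(1-w_k)P_k+w_kQ_{k+1},\qquad w_k=2^{-k}/n_k .$$
The choice of $n_k$ is possible because each $P_k$ is an alternative in $\mathcal P_d(d)$.

The laws $P_k$ converge in total variation to a law $P$, with $\mathrm{TV}(P_k,P)\le2^{1-k}/n_k$. This law dominates a positive multiple of every $Q_k$, so its support is $S^d$. Finally, $P^{\otimes n_k}(\text{reject})\ge1-3\cdot2^{-k}$. ∎

### Part (c)

We build a continuous graph over a torus that looks like a solid slab at infinitely many sample sizes.

Let $\mathbb T=\mathbb R/\mathbb Z$. The space $\mathbb T^d\times[0,1]$ embeds smoothly, hence bi-Lipschitzly, in $\mathbb R^{d+1}$. So we may work in this space with the maximum metric. Let $Y=(Y_1,\dots,Y_d)$ be uniform on $\mathbb T^d$, and let $U$ be independent of $Y$ and uniform on $[0,1]$. Superscripts denote independent copies.

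**Lemma 9.** For every $n\ge1$ and $\eta>0$ there is a random smooth function $W:\mathbb T\to[0,1]$, with a deterministic Lipschitz bound, such that:

1. for $W$ independent of the $Y^i$, the laws of $(Y^i,W(Y^i_1))_{i\le n}$ and $(Y^i,U^i)_{i\le n}$ are within $\eta$ in total variation;
2. for every realization, every $v\in\mathbb T$ and all $\ell,s\in(0,1]$,
$$\operatorname{Leb}\{v'\in[v,v+\ell]:\ |W(v')-W(v)|\le s\}\ge\ell s/6 .$$

*Proof.* Fix $\eta'>0$. Mollify the triangle wave $2\operatorname{dist}(\cdot,\mathbb Z)$ to get a smooth, 1-periodic, 2-Lipschitz function $\zeta$ with values in $[0,1]$. We can arrange that $\zeta$ equals the triangle wave outside a set of measure $\eta'$ per period.

Split $\mathbb T$ into $J$ equal arcs. Let $\chi_j$ be a smooth function supported in the $j$-th arc and equal to $1$ on all but a fraction $\eta'$ of it. Take independent uniform variables $\xi_j\in[0,1]$ and an integer $N\ge2\max_j\|\chi_j'\|_\infty$. Put
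$$\Lambda(v)=Nv+\sum_j\xi_j\chi_j(v),\qquad W=\zeta\circ\Lambda .$$
Then $N/2\le\Lambda'\le3N/2$, so $W$ is $3N$-Lipschitz.

With probability at least $1-n^2/J-n\eta'$, the points $Y_1^i$ lie in distinct arcs, at places where the corresponding $\chi_j$ equals $1$. Conditionally on any such positions, the values $\Lambda(Y^i_1)$ are independent and uniform modulo $1$. The triangle wave maps them to independent uniform variables on $[0,1]$. So the distance in assertion 1 is at most $n^2/J+2n\eta'$, which we can make smaller than $\eta$.

For assertion 2, note that $\Lambda([v,v+\ell])$ is an interval of length at least $N\ell/2$ starting at $\Lambda(v)$. At least a fraction $s/2$ of it lies in $\Lambda(v)+\mathbb Z+[0,s/2]$, where $\zeta$ is within $s$ of $W(v)$. The preimage of this part has measure at least $(N\ell s/4)/(3N/2)=\ell s/6$. ∎

We now choose deterministic numbers $\varepsilon_k,\lambda_k,n_k$ and independent random functions $W_k$. Write $F_k=\sum_{i\le k}\varepsilon_iW_i$. Start with $F_0=0$, $\lambda_1=2$ and $\varepsilon_1=1/2$.

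At stage $k$, let $Q_k$ be the law of $(Y,F_{k-1}(Y_1)+\varepsilon_kU)$ given $F_{k-1}$. It is uniform on a smooth $(d+1)$-manifold with boundary. By consistency and dominated convergence, there is $n_k>n_{k-1}$ with
$$\mathbb E\,Q_k^{\otimes n_k}(\text{accept})\le2^{-k}.$$
Take $W_k$ from Lemma 9 with parameters $n_k$ and $2^{-k}$. Let $\lambda_{k+1}\ge2$ be a deterministic Lipschitz bound for $F_k$, and put
$$\varepsilon_{k+1}=\min\{1/\lambda_{k+1},\ 2^{-k-1}\varepsilon_k/n_k\}.$$

The functions $F_k$ converge uniformly to a continuous function $F:\mathbb T\to[0,1]$, and $0\le F-F_k\le2\varepsilon_{k+1}$. Let $P_F$ be the law of $(Y,F(Y_1))$ given $F$. Its support is a continuous graph over $\mathbb T^d$, hence a topological $d$-manifold without boundary.

*The mass bound.* Let $0<r\le1/2$, and choose $k$ with $\varepsilon_{k+1}<r\le\varepsilon_k$. Apply assertion 2 to $W_k$, with $\ell=r/\lambda_k$ and $s=r/\varepsilon_k$. For every $v$ we obtain a set of points $v'$ within $r$ of $v$, of measure at least
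$$\frac{r^2}{6\lambda_k\varepsilon_k}\ge\frac{r^2}6,$$
on which $|F(v')-F(v)|\le r+r+2\varepsilon_{k+1}\le4r$. Let the other $d-1$ coordinates vary by at most $r$. This gives $q_{P_F}(4r)\ge r^{d+1}/6$. Thus $P_F\in\mathcal P_d(d+1)$ for every realization.

*The test fails.* Condition on all $W_i$ with $i\ne k$, and average over $W_k$. By assertion 1, an $n_k$-sample from $P_F$ is then within $2^{-k}$ in total variation of an i.i.d. sample of
$$\big(Y,\ F_{k-1}(Y_1)+\varepsilon_kU+(F-F_k)(Y_1)\big).$$
Dropping the last summand changes the law of one observation by at most $2\varepsilon_{k+1}/\varepsilon_k\le2^{-k}/n_k$. Therefore
$$\mathbb E\,P_F^{\otimes n_k}(\text{accept})\le3\cdot2^{-k}.$$
These bounds are summable. So $P_F^{\otimes n_k}(\text{accept})\to0$ for almost every $F$. ∎

### Part (d)

Take numbers $\ell_1=1/4$, $0<\ell_{k+1}\le\ell_k/4$ and $0<w_k\le\ell_k/2$. In the square $[0,1]^2$ define holes and slits
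$$H_k=(2\ell_k,3\ell_k)\times(\ell_k,2\ell_k),\qquad S_k=(2\ell_k,2\ell_k+w_k)\times[0,\ell_k].$$
Let $A_k$ be the square minus $H_1,\dots,H_k$ and $S_1,\dots,S_{k-1}$. It is a polygonal annulus.

Let $M$ be the square minus all holes and slits. Its frontier is that of the square, modified by disjoint detours whose diameters tend to $0$. This is a Jordan curve, so $M$ is a closed disc by the Schoenflies theorem.

We check that the uniform law on $M$ lies in $\mathcal P_2(2)$. Put $\ell_0=1/2$. The set $M$ is the union of the following convex pieces:

- the triangle $\{0\le x\le y\le1\}$;
- the rectangles $[2\ell_k+w_k,3\ell_k]\times[0,\ell_k]$ and the triangles $\{2\ell_k\le y\le x\le3\ell_k\}$, for $k\ge1$;
- the trapezoids $\{0\le y\le x,\ 3\ell_{k+1}\le x\le2\ell_k\}$, for $k\ge0$.

Each piece $K$ has area at least $cR_K^2$, where $R_K=\max_{z\in K}|z|$ and $c>0$ is absolute. Let $z\in K$ and $r\le1$. If $r\le2R_K$, shrinking $K$ about $z$ by the factor $r/(2R_K)$ gives a subset of $M\cap B(z,r)$ of area at least $cr^2/4$. Otherwise $B(z,r)\supset B(0,r/2)$, which meets the first triangle in area $\pi r^2/32$. This proves the mass bound.

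Now take a consistent estimator of either invariant, and choose the parameters inductively. Once $A_k$ is determined, choose $n_k>n_{k-1}$ so that the estimator is correct with probability at least $3/4$ for $n_k$ uniform points of $A_k$. Then choose $w_k$ and $\ell_{k+1}$ so small that the uniform laws on $A_k$ and $M$ are within $1/(4n_k)$ in total variation, whatever the later choices.

On $M$, the estimator then returns the value for an annulus with probability at least $1/2$ at every sample size $n_k$. Since $M$ is a disc, this contradicts consistency. ∎
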